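\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The Bernoulli actions of a countable group form a Borel set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every countably infinite group, the probability preserving actions which are isomorphic to a Bernoulli shift form a Borel set. For the free group of rank two this answers a question of Foreman. The statement was known for amenable groups, where it follows from Ornstein's characterizations of Bernoulli processes. Our proof uses no such characterization, and it applies also to groups for which base entropy is not an isomorphism invariant.

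We show further that isomorphism of Bernoulli actions is a Borel relation, and that the isomorphisms can be chosen in a Borel way. Consequently, Borel actions of a sofic group whose ergodic measures are all Bernoulli are classified, modulo sets null for every invariant measure, by the entropy function on their ergodic measures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Ornstein's theory has two parts. One is the isomorphism theorem, according to which Bernoulli shifts of equal entropy are isomorphic \cite{Orn}. The other consists of criteria, such as the finitely determined property, which recognize whether a given system is isomorphic to a Bernoulli shift. These criteria involve only countably many conditions, and Feldman \cite{Fel} showed that the Bernoulli transformations form a Borel set. Both parts were extended to countable amenable groups by Ornstein and Weiss \cite{OW}, and the Borel property extends with them. See \cite{DTW} for a finer statement at a fixed value of the entropy.

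For non-amenable groups only the first part has survived. After work of Stepin \cite{Ste} and Bowen \cite{Bow12}, Seward \cite{Sew} proved the isomorphism theorem for all countably infinite groups. The recognition theory, on the other hand, breaks down in basic ways. For instance, a factor of a Bernoulli shift need not be Bernoulli \cite{Pop}, and all Bernoulli shifts over a non-amenable group are factors of one another \cite{Bow19}. Since the isomorphism relation for general actions is not Borel \cite{FRW,GL}, it was conceivable that no Borel criterion for Bernoullicity exists at all. Foreman \cite[\S3.1]{Q} asked whether the actions of the free group $\mathbb F_2$ which are isomorphic to a Bernoulli action form a Borel set.

In this note we show that the answer is positive, and that it is positive for every countably infinite group.

\subsection{Bernoulli actions and Borel families}

Throughout, $G$ is a countably infinite group. An \emph{action} is a measure preserving action of $G$ on a standard probability space, which may have atoms. We write $\cong$ for isomorphism modulo null sets.

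The \emph{Bernoulli shift} with base $(L,\kappa)$ is the action on $(L^G,\kappa^G)$ given by $(gx)(h)=x(g^{-1}h)$. Its \emph{base entropy} $H(\kappa)$ is the Shannon entropy of $\kappa$, in bits, if $\kappa$ is purely atomic, and is $\infty$ otherwise. For $t\in(0,\infty]$ we denote by $\bB_t$ a Bernoulli shift of base entropy $t$. By Seward's theorem it is unique up to isomorphism. An action is \emph{Bernoulli} if it is isomorphic to $\bB_t$ for some $t\in(0,\infty]$.

Foreman's question is posed for continuous actions and also for Borel ones. The next definition covers the usual ways of parametrizing either.

\begin{defn}\label{def:family}
Let $P$ and $X$ be standard Borel spaces. For $p\in P$ let $\bX_p$ be an action $a_p$ on $(X,\mu_p)$, where $\mu_p$ is a Borel probability measure. We call $(\bX_p)_{p\in P}$ a \emph{Borel family} if
\[
p\longmapsto\mu_p\big(a_p(g_1)A_1\cap\dots\cap a_p(g_k)A_k\big)
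\]
is a Borel function for all $g_1,\dots,g_k\in G$ and all Borel sets $A_1,\dots,A_k\subseteq X$.
\end{defn}

The main example is the Polish space $A(G,X,\mu)$ of all actions on a fixed non-atomic space, with the weak topology \cite{KecG}. There the functions above are continuous. Other examples are the space of invariant measures of a Borel action, and the space of pairs consisting of a continuous action on a given compact metric space and an invariant measure for it (see \cite[17.25]{Kec}).

\subsection{Saturations of one-parameter families}

Each isomorphism class in $A(G,X,\mu)$ is Borel, being an orbit of a continuous Polish group action \cite[15.14]{Kec}. The set of Bernoulli actions is the union of a one-parameter family of these classes, so it is analytic. For free groups the classes are distinct, and the parameter $t$ is an invariant of the action, namely its sofic entropy \cite{Bow10,KL}. It is tempting to conclude that the union is Borel, but facts of this kind are not enough.

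\begin{prop}\label{prop:example}
There is a Borel map $t\mapsto a_t$ from $(0,1)$ to $A(\mathbb F_2,X,\mu)$ such that the set of fixed points of $a_t$ has measure $1-t$, and such that the set of actions isomorphic to some $a_t$ is not Borel.
\end{prop}

What has to be controlled is how the isomorphisms between members of the family vary with the parameter. We do not know how to describe the automorphisms of $\bB_t$, but we shall show that they vary in a Borel way. The reason is that $\bB_{t+\delta}\cong\bB_t\times\bB_\delta$. An isomorphism which exists at the parameter $t$ therefore persists, almost unchanged, at all slightly larger parameters, and a set of reals which is open to the right is automatically Borel.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $G$ be a countably infinite group and $(\bX_p)_{p\in P}$ a Borel family of actions of $G$. Then $\{p:\bX_p\text{ is Bernoulli}\}$ is Borel. In particular, the Bernoulli actions form a Borel subset of $A(G,X,\mu)$.
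\end{thm}

This is the case of a one-point action $\bC$ in part (1) of the following theorem.

\begin{thm}\label{thm:relative}
Let $\bC$ be an action of $G$, let $(\bX_p)_{p\in P}$ be a Borel family, and set
\[
P_{\bC}=\{p\in P:\ \bX_p\cong\bC\times\bB_t\text{ for some }t\in(0,\infty]\}.
\]
\begin{enumerate}
\item The set $P_{\bC}$ is Borel.
\item There is a Borel function $h:P_{\bC}\to(0,\infty]$ with $\bX_p\cong\bC\times\bB_{h(p)}$.
\item The set $\{(p,q)\in P_{\bC}\times P:\bX_p\cong\bX_q\}$ is Borel.
\end{enumerate}
\end{thm}

By (3), the Borel ranks of the isomorphism classes of the shifts $\bB_t$ in $A(G,X,\mu)$ are bounded by a single countable ordinal. Also, $\{(t,u):\bB_t\cong\bB_u\}$ is a Borel equivalence relation on $(0,\infty]$. For sofic groups this relation is equality \cite{Bow10,KL}. It is not equality in general: an example of Burton, reported in \cite{CS}, gives a non-sofic group over which the uniform shifts on $n$ and $n^2$ symbols are isomorphic for some $n>1$. Our arguments require no information about this relation.

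The proof selects the isomorphisms in a Borel way, and so they can be assembled into one map which serves all Bernoulli measures at once. For a Borel action of $G$ on a standard Borel space $X$, let $\cB(X)$ be the set of invariant probability measures $\mu$ for which $(X,\mu)$ is Bernoulli. It is a Borel set by Theorem \ref{thm:main}.

\begin{thm}\label{thm:systems}
Let $X$ and $X'$ be standard Borel spaces with Borel actions of $G$.
\begin{enumerate}
\item There is an invariant Borel subset of $X$ which has measure $1$ for every $\mu\in\cB(X)$ and measure $0$ for every other ergodic invariant probability measure.
\item Let $\theta:\cB(X)\to\cB(X')$ be a Borel bijection with $(X,\mu)\cong(X',\theta\mu)$ for all $\mu$. Then there are invariant Borel sets $X_0\subseteq X$, $X_0'\subseteq X'$ and an equivariant Borel bijection $\Phi:X_0\to X_0'$ such that $\mu(X_0)=1$ and $\Phi_*\mu=\theta\mu$ for every $\mu\in\cB(X)$.
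\end{enumerate}
\end{thm}

Following Hochman \cite{Hoc}, call two Borel actions \emph{isomorphic on full sets} if they become Borel isomorphic after discarding from each an invariant Borel set which is null for all invariant probability measures.

\begin{cor}\label{cor:sofic}
Let $G$ be sofic, and let $X,X'$ be Borel actions all of whose ergodic invariant probability measures are Bernoulli. Then $X$ and $X'$ are isomorphic on full sets if and only if there is a Borel bijection $\cB(X)\to\cB(X')$ which preserves base entropy.
\end{cor}

\subsection{Open problems}

Our proof passes through the Lusin--Souslin theorem. It gives no explicit bound on the Borel rank, and no criterion that one could check in examples. Theorem \ref{thm:main} does show that the search for such a criterion meets no descriptive obstruction.

\begin{problem}
What is the Borel rank of the set of Bernoulli actions of $\mathbb F_2$? Is it finite?
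\end{problem}

When $G$ is not sofic, the function $h$ in Theorem \ref{thm:relative} need not be an isomorphism invariant.

\begin{problem}
Is the Borel equivalence relation $\{(t,u):\bB_t\cong\bB_u\}$ smooth for every countably infinite group?
\end{problem}

Sections \ref{sec:bernoulli} and \ref{sec:joinings} set up models for Bernoulli shifts and for isomorphisms. In Section \ref{sec:selection} we give a condition under which the saturation of a set of measures is Borel, and we derive all of the results above from the assertion that the Bernoulli models satisfy it (Theorem \ref{thm:regular}). That assertion is proved in Section \ref{sec:regular}.

\section{Bernoulli shifts}\label{sec:bernoulli}

Apart from ergodicity, the only fact about Bernoulli shifts needed for Theorems \ref{thm:main}, \ref{thm:relative} and \ref{thm:systems} is the following.

\begin{thm}[Seward {\cite[Theorem 1.1]{Sew}}]\label{thm:seward}
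Let $G$ be a countably infinite group. If $(L,\kappa)$ and $(L',\kappa')$ are standard probability spaces with $H(\kappa)=H(\kappa')$, then the Bernoulli shifts over $G$ with these bases are isomorphic.
\end{thm}

For groups with an element of infinite order, and in particular for $\mathbb F_2$, this is Stepin's extension \cite{Ste} of Ornstein's theorem.

We shall represent $\bB_t$ by a base built from the digits of $t$. For $n\in\Z$ put
\[
w_n=1\quad(n\le0),\qquad w_n=2^{-n}\quad(n\ge1).
\]
Let $q_n\in(0,\frac12]$ be the number for which the vector $(q_n,1-q_n)$ has entropy $w_n$. By concavity of the entropy function, $q_n\le w_n$. For $d\in\{0,1\}^{\Z}$ let $\kappa_d$ be the product measure on $\{0,1\}^{\Z}$ under which the $n$-th coordinate equals $1$ with probability $d_nq_n$. For $L\subseteq\Z$ let $\kappa_{d,L}$ be its marginal on $\{0,1\}^L$.

\begin{lem}\label{lem:entropy}
$H(\kappa_{d,L})=\sum_{n\in L}d_nw_n$.
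\end{lem}

\begin{proof}
For finite $L$ this is additivity of entropy. If the sum is infinite, then $\kappa_{d,L}$ has finite marginals of arbitrarily large entropy, so its entropy is infinite. If the sum is finite, then $\sum_{n\in L}d_nq_n<\infty$. By the Borel--Cantelli lemma, $\kappa_{d,L}$ is carried by the countable set of sequences with finitely many $1$'s. Its entropy is then the supremum of the entropies of its finite marginals.
\end{proof}

To $t\in(0,\infty)$ we attach a sequence $d(t)\in\{0,1\}^{\Z}$, writing the integer part in unary and the fractional part in binary:
\begin{itemize}
\item For $n\le0$, $d(t)_n=1$ if and only if $n>-\lfloor t\rfloor$.
\item $(d(t)_n)_{n\ge1}$ is the binary expansion of $t-\lfloor t\rfloor$ which has infinitely many $0$'s.
\end{itemize}
We also define $d(\infty)_n$ to be $1$ for $n\le0$ and $0$ for $n\ge1$. In all cases
\begin{equation}\label{eq:digits}
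t=\sum_{n\in\Z}d(t)_nw_n .
\end{equation}
We abbreviate $\kappa_{d(t)}$ and $\kappa_{d(t),L}$ to $\kappa_t$ and $\kappa_{t,L}$. By Lemma \ref{lem:entropy}, $H(\kappa_t)=t$.

\begin{lem}\label{lem:digits}
\begin{enumerate}
\item The set $D=\{d(t):t\in(0,\infty]\}$ is a $G_\delta$ subset of $\{0,1\}^{\Z}$, and $t\mapsto d(t)$ is a Borel isomorphism onto it.
\item For every $t\in(0,\infty]$ and $N\ge1$ there is $\delta_0>0$ such that $d(t+\delta)_n=d(t)_n$ whenever $n\le N$ and $0\le\delta<\delta_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A sequence lies in $D\setminus\{d(\infty)\}$ if and only if it is not identically zero, is non-decreasing on $n\le0$, vanishes at some $n\le0$, and vanishes at infinitely many $n\ge1$. These are $G_\delta$ conditions, and adding one point to a $G_\delta$ set gives a $G_\delta$ set. Each digit is a Borel function of $t$, and \eqref{eq:digits} gives a Borel inverse.

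(2) For $t=\infty$ we have $t+\delta=t$. For finite $t$, the digits with $n\le N$ depend only on $\lfloor2^Nt\rfloor$, so we may take $\delta_0=2^{-N}(\lfloor2^Nt\rfloor+1)-t$.
\end{proof}

\section{Symbolic representation and joinings}\label{sec:joinings}

Let $K=\{0,1\}^{S}$, where $S$ is a countably infinite set, and let $G$ act on the Cantor space $\Omega=K^G$ by the shift. Let $\cM$ be the space of invariant probability measures on $\Omega$, and $\cJ$ the space of probability measures on $\Omega\times\Omega$ invariant under the diagonal action. Both are compact and metrizable in the weak* topology, in which convergence means convergence on clopen sets. We identify $\nu\in\cM$ with the action on $(\Omega,\nu)$.

\begin{lem}\label{lem:representation}
For every Borel family $(\bX_p)_{p\in P}$ there is a Borel map $p\mapsto\nu_p\in\cM$ with $\bX_p\cong\nu_p$.
\end{lem}

\begin{proof}
Fix a Borel injection $\iota:X\to K$, and let $\nu_p$ be the image of $\mu_p$ under
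\begin{equation}\label{eq:name}
x\longmapsto\big(\iota(a_p(g^{-1})x)\big)_{g\in G}.
\end{equation}
This map is equivariant and injective on a conull set, so $\bX_p\cong\nu_p$. The $\nu_p$-measure of a cylinder is one of the functions in Definition \ref{def:family}.
\end{proof}

For $\lambda\in\cJ$ let $s(\lambda),r(\lambda)\in\cM$ be its first and second marginals. The maps $s$ and $r$ are continuous. An isomorphism $\varphi:(\Omega,\mu)\to(\Omega,\nu)$ is determined, modulo null sets, by its \emph{graph joining} $(\mathrm{id},\varphi)_*\mu\in\cJ$. Let $\cI\subseteq\cJ$ be the set of graph joinings of isomorphisms. Thus $\mu\cong\nu$ if and only if $\mu=s(\lambda)$ and $\nu=r(\lambda)$ for some $\lambda\in\cI$.

For $\lambda\in\cI$ we write $\lambda^{-1}$ for the graph joining of the inverse map. If $\gamma,\lambda\in\cI$ and $s(\gamma)=r(\lambda)$, we write $\gamma\lambda$ for the graph joining of the composition, with $\lambda$ applied first. The next two lemmas are standard, but we include their proofs because the marginals are allowed to vary.

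\begin{lem}\label{lem:groupoid}
The set $\cI$ is a $G_\delta$ subset of $\cJ$. Inversion is continuous on $\cI$, and composition is continuous on $\{(\gamma,\lambda)\in\cI\times\cI:s(\gamma)=r(\lambda)\}$.
\end{lem}

\begin{proof}
A measure $\lambda\in\cJ$ lies in $\cI$ if and only if the two coordinates generate the same $\sigma$-algebra modulo $\lambda$. For clopen $A,B\subseteq\Omega$ put
\[
\Delta_\lambda(A,B)=\lambda\big((A\times\Omega)\,\triangle\,(\Omega\times B)\big).
\]
This is a continuous function of $\lambda$. We have $\lambda\in\cI$ if and only if $\inf_B\Delta_\lambda(A,B)=0$ for every $A$ and $\inf_A\Delta_\lambda(A,B)=0$ for every $B$. Since there are countably many clopen sets, $\cI$ is $G_\delta$.

Inversion exchanges the coordinates, so it is continuous. Now let $\lambda,\gamma$ be the graph joinings of $\varphi,\psi$, with $\nu=r(\lambda)=s(\gamma)$. For clopen sets $A,B,C$,
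\[
(\gamma\lambda)(A\times C)=\nu(\varphi A\cap\psi^{-1}C),\qquad
\gamma(B\times C)=\nu(B\cap\psi^{-1}C).
\]
Since $\nu(\varphi A\triangle B)=\Delta_\lambda(A,B)$, this gives
\begin{equation}\label{eq:composition}
\big|(\gamma\lambda)(A\times C)-\gamma(B\times C)\big|\le\Delta_\lambda(A,B).
\end{equation}
Suppose that composable pairs $(\gamma_i,\lambda_i)$ converge to $(\gamma,\lambda)\in\cI\times\cI$. Given $A,C$ and $\varepsilon>0$, choose $B$ with $\Delta_\lambda(A,B)<\varepsilon$. Applying \eqref{eq:composition} to $(\gamma_i,\lambda_i)$ and to $(\gamma,\lambda)$, we get
\[
\limsup_i\big|(\gamma_i\lambda_i)(A\times C)-(\gamma\lambda)(A\times C)\big|\le2\varepsilon.
\]
Hence $\gamma_i\lambda_i\to\gamma\lambda$.
\end{proof}

\begin{lem}\label{lem:pointmap}
There is a Borel map $F:\cI\times\Omega\to\Omega$ such that, for every $\lambda\in\cI$, the map $F(\lambda,\cdot)$ is equivariant on all of $\Omega$ and agrees $s(\lambda)$-a.e.\ with the isomorphism whose graph joining is $\lambda$.
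\end{lem}

\begin{proof}
Let $\cP_k$ be a refining sequence of finite clopen partitions of $\Omega$ which separates points, and let $\cP_k(\omega)$ be the atom containing $\omega$. For $j\in S$ let $A_j=\{\omega:\omega(1_G)_j=1\}$. Define $f_j(\lambda,\omega)$ to be $1$ if
\[
\limsup_{k\to\infty}\frac{\lambda(\cP_k(\omega)\times A_j)}{\lambda(\cP_k(\omega)\times\Omega)}>\frac12
\]
(with $0/0=0$), and to be $0$ otherwise. This function is Borel. If $\lambda$ is the graph joining of $\varphi$, then by the martingale theorem $f_j(\lambda,\omega)=1_{A_j}(\varphi\omega)$ for $s(\lambda)$-a.e.\ $\omega$. The map given by $F(\lambda,\omega)(g)=(f_j(\lambda,g^{-1}\omega))_{j\in S}$ has the required properties.
\end{proof}

\section{Saturation and selection}\label{sec:selection}

\subsection{A criterion}

We use two classical theorems.
\begin{itemize}
\item \emph{Selection} \cite[12.16]{Kec}. Let $E$ be an equivalence relation on a Polish space. If the classes of $E$ are closed, and the saturation of every open set is Borel, then some Borel set meets each class in exactly one point.
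\item \emph{Lusin--Souslin} \cite[15.1, 15.2]{Kec}. An injective Borel map between standard Borel spaces has Borel image and Borel inverse.
\end{itemize}

For $Y\subseteq\cM$ let $[Y]$ be the set of measures in $\cM$ isomorphic to a member of $Y$, and let
\[
\cG_0(Y)=\{\gamma\in\cI:s(\gamma)=r(\gamma)\in Y\},\qquad
\cG_1(Y)=\{\gamma\in\cI:s(\gamma),r(\gamma)\in Y\}.
\]
These consist, respectively, of the automorphisms of members of $Y$ and of all isomorphisms between members of $Y$.

\begin{defn}
A $G_\delta$ set $Y\subseteq\cM$ is \emph{regular} if $s(\cG_i(Y)\cap U)$ is Borel for $i=0,1$ and for every open set $U\subseteq\cJ$.
\end{defn}

A priori these sets are only analytic. The next proposition is a variant of the familiar principle that orbit relations are Borel when stabilizers vary in a Borel way; compare \cite[Theorem 7.1.2]{BK}. We use $\cG_1(Y)$ as well as $\cG_0(Y)$ so as to allow distinct members of $Y$ to be isomorphic.

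\begin{prop}\label{prop:criterion}
Let $Y\subseteq\cM$ be regular.
\begin{enumerate}
\item The set $[Y]$ is Borel. There is a Borel map $\nu\mapsto\lambda_\nu$ from $[Y]$ to $\cI$ with $s(\lambda_\nu)=\nu$ and $r(\lambda_\nu)\in Y$.
\item The set $R=\{(\nu,\nu')\in[Y]\times\cM:\nu\cong\nu'\}$ is Borel. There is a Borel map $(\nu,\nu')\mapsto\lambda_{\nu,\nu'}$ from $R$ to $\cI$ with $s(\lambda_{\nu,\nu'})=\nu$ and $r(\lambda_{\nu,\nu'})=\nu'$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\cG_i=\cG_i(Y)$. The set $Q=\cI\cap r^{-1}(Y)$ is $G_\delta$ in $\cJ$, so it is a Polish space. Define equivalence relations on $Q$ by
\begin{align*}
\lambda\,E_0\,\lambda'&\iff s(\lambda)=s(\lambda')\text{ and }r(\lambda)=r(\lambda'),\\
\lambda\,E_1\,\lambda'&\iff s(\lambda)=s(\lambda').
\end{align*}
Their classes are closed in $Q$. Considering $\gamma=\lambda'\lambda^{-1}$, we see that $\lambda\,E_i\,\lambda'$ if and only if $\lambda'=\gamma\lambda$ for some $\gamma\in\cG_i$ with $s(\gamma)=r(\lambda)$.

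Fix $i$ and an open set $V\subseteq Q$. Let
\[
C=\{(\gamma,\lambda)\in\cG_i\times Q:s(\gamma)=r(\lambda)\}.
\]
Composition maps $C$ continuously into $Q$, by Lemma \ref{lem:groupoid}. Hence there are open sets $U_k,W_k\subseteq\cJ$, $k\in\N$, such that
\[
\{(\gamma,\lambda)\in C:\gamma\lambda\in V\}=C\cap\bigcup_k(U_k\times W_k).
\]
A point $\lambda\in Q$ is therefore $E_i$-equivalent to a point of $V$ if and only if, for some $k$, we have $\lambda\in W_k$ and there is $\gamma\in\cG_i\cap U_k$ with $s(\gamma)=r(\lambda)$. In other words, the $E_i$-saturation of $V$ is
\[
Q\cap\bigcup_k\Big(W_k\cap r^{-1}\big(s(\cG_i\cap U_k)\big)\Big).
\]
This set is Borel because $Y$ is regular. By the selection theorem there is a Borel set $T_i\subseteq Q$ meeting each $E_i$-class exactly once.

The map $s$ is injective on $T_1$, and its image is $s(Q)=[Y]$. The Lusin--Souslin theorem now gives (1).

Similarly, $(s,r)$ maps $T_0$ bijectively onto $R_0=\{(\nu,y)\in\cM\times Y:\nu\cong y\}$. So $R_0$ is Borel, and the inverse map $(\nu,y)\mapsto\eta_{\nu,y}\in T_0$ is Borel. A pair $(\nu,\nu')$ lies in $R$ if and only if $\nu\in[Y]$ and $(\nu',r(\lambda_\nu))\in R_0$. Thus $R$ is Borel, and for (2) we may take
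\[
\lambda_{\nu,\nu'}=\big(\eta_{\nu',r(\lambda_\nu)}\big)^{-1}\lambda_\nu .\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

The following theorem is proved in Section \ref{sec:regular}.

\begin{thm}\label{thm:regular}
For every action $\bC$ there is an injective Borel map $t\mapsto y_t$ from $(0,\infty]$ to $\cM$ such that $y_t\cong\bC\times\bB_t$ and $Y=\{y_t:t\in(0,\infty]\}$ is regular.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:relative}]
Let $Y$ be given by Theorem \ref{thm:regular} and $p\mapsto\nu_p$ by Lemma \ref{lem:representation}, and apply Proposition \ref{prop:criterion}. We have $P_{\bC}=\{p:\nu_p\in[Y]\}$, which is Borel. For $p\in P_{\bC}$ let $h(p)$ be the value of $t$ for which $r(\lambda_{\nu_p})=y_t$. Then $h$ is Borel and $\bX_p\cong\bC\times\bB_{h(p)}$. The set in part (3) of Theorem \ref{thm:relative} is $\{(p,q):(\nu_p,\nu_q)\in R\}$, which is Borel. Theorem \ref{thm:main} is the case where $\bC$ is a point.
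\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
By \eqref{eq:name} we may regard $X$ and $X'$ as invariant Borel subsets of $\Omega$. Then $\cB(X)$ and $\cB(X')$ are Borel subsets of $\cM$, consisting of ergodic measures. The uniform ergodic decomposition theorem of Farrell and Varadarajan \cite{Far,Var} provides a $G$-invariant Borel map $e:\Omega\to\cM$ such that $\nu(e^{-1}(\nu))=1$ for every ergodic $\nu\in\cM$.

(1) The set $X\cap e^{-1}(\cB(X))$ is as required. This is how the entropy slices of \cite{Hoc} are constructed, with $\cB(X)$ in place of a level set of the entropy.

(2) Apply Proposition \ref{prop:criterion}(2) to the set $Y$ of Theorem \ref{thm:regular}, with $\bC$ a point. For $\mu\in\cB(X)$ put $\gamma_\mu=\lambda_{\mu,\theta\mu}$, a Borel function of $\mu$. With $F$ as in Lemma \ref{lem:pointmap}, define
\[
\Phi(x)=F(\gamma_{e(x)},x),\qquad
\Psi(x')=F\big((\gamma_{\theta^{-1}e(x')})^{-1},x'\big)
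\]
on $e^{-1}(\cB(X))$ and $e^{-1}(\cB(X'))$ respectively. These maps are Borel, and they are equivariant because $e$ is invariant. Let $X_0$ be the invariant Borel set of those $x\in X\cap e^{-1}(\cB(X))$ which satisfy
\[
\Phi(x)\in X',\qquad e(\Phi(x))=\theta(e(x)),\qquad\Psi(\Phi(x))=x.
\]
Let $\mu\in\cB(X)$. Then $\Phi$ agrees $\mu$-a.e.\ with an isomorphism from $\mu$ to $\theta\mu$, and $\Psi$ agrees $\theta\mu$-a.e.\ with its inverse. Hence $\Phi_*\mu=\theta\mu$ and $\mu(X_0)=1$. Finally, $\Phi$ is injective on $X_0$, so $X_0'=\Phi(X_0)$ is an invariant Borel subset of $X'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sofic}]
For sofic $G$, we have $\bB_t\cong\bB_u$ if and only if $t=u$ \cite{Bow10,KL,Sew}. An isomorphism on full sets induces a Borel bijection between the sets of ergodic measures, and this bijection preserves isomorphism types, hence base entropy. Conversely, a Borel bijection which preserves base entropy satisfies the hypothesis of Theorem \ref{thm:systems}(2). The resulting sets $X_0$ and $X_0'$ have measure $1$ for all ergodic measures, and therefore for all invariant ones.
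\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Take $(X,\mu)$ to be $[0,1]$ with Lebesgue measure. Let $t\mapsto(S_t,T_t)$ be a Borel bijection from $(0,1)$ onto the space of pairs of ergodic transformations of $X$. Let $a_t$ be the action of $\mathbb F_2$ in which both generators act as a rescaled copy of $S_t$ on $[0,t]$ and as the identity on $(t,1]$. Define $b_t$ in the same way from $T_t$. Both depend on $t$ in a Borel way, and the set of fixed points of each has measure $1-t$.

It follows that $b_t\cong a_u$ if and only if $u=t$ and $S_t\cong T_t$. If the set of actions isomorphic to some $a_u$ were Borel, then so would be its preimage $\{t:S_t\cong T_t\}$ under $t\mapsto b_t$. But isomorphism of ergodic transformations is not a Borel relation, by the theorem of Foreman, Rudolph and Weiss \cite{FRW}.
\end{proof}

\section{Regularity of the Bernoulli family}\label{sec:regular}

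In this section we prove Theorem \ref{thm:regular}.

\subsection{The models}

We take the index set $S$ of Section \ref{sec:joinings} to be the disjoint union of $\N$ and $\Z$. Then
\[
\Omega=\Omega_0\times\Omega_1,\qquad
\Omega_0=(\{0,1\}^{\N})^G,\qquad
\Omega_1=(\{0,1\}^{\Z})^G.
\]
By \eqref{eq:name} there is an invariant measure $\rho$ on $\Omega_0$ with $(\Omega_0,\rho)\cong\bC$. For $t\in(0,\infty]$ define
\[
y_t=\rho\times\kappa_t^G\in\cM .
\]
Since $H(\kappa_t)=t$, we have $y_t\cong\bC\times\bB_t$.

The map $d\mapsto\rho\times\kappa_d^G$ is continuous and injective on the compact space $\{0,1\}^{\Z}$, so it is a homeomorphism onto a closed subset of $\cM$. By Lemma \ref{lem:digits}(1), the set $Y=\{y_t:t\in(0,\infty]\}$ is $G_\delta$ in $\cM$, and $t\mapsto y_t$ is a Borel isomorphism onto $Y$. It remains to show that the sets $s(\cG_i(Y)\cap U)$ are Borel.

For $N\ge1$ let
\[
\pi_N:\Omega\to\Omega_0\times(\{0,1\}^{[-N,N]})^G
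\]
be the coordinate projection. Every clopen subset of $\Omega\times\Omega$ is the preimage of a clopen set under $\pi_N\times\pi_N$ for all large $N$.

\subsection{Adding a small amount of entropy}

The first lemma says that additional entropy can be stored entirely in the digits which $\pi_N$ does not see.

\begin{lem}\label{lem:absorb}
Let $t\in(0,\infty]$ and $N\ge1$. For all sufficiently small $\delta>0$ there is an isomorphism
\[
\alpha:(\Omega\times\Omega_1,\ y_t\times\kappa_\delta^G)\longrightarrow(\Omega,\ y_{t+\delta})
\]
such that $\pi_N(\alpha(\omega,\xi))=\pi_N(\omega)$ almost everywhere.
\end{lem}

\begin{proof}
Let $L=[-N,N]\cap\Z$ and $L'=\Z\setminus L$. By Lemma \ref{lem:digits}(2), for small $\delta$ the sequences $d(t)$ and $d(t+\delta)$ agree on $L$. Hence $\kappa_{t,L}=\kappa_{t+\delta,L}$. Let $m=\rho\times\kappa_{t,L}^G$. After regrouping coordinates,
\[
y_t\times\kappa_\delta^G=m\times(\kappa_{t,L'}\times\kappa_\delta)^G,\qquad
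y_{t+\delta}=m\times\kappa_{t+\delta,L'}^G ,
\]
and in both expressions the projection to the first factor is given by $\pi_N$.

Put $c=H(\kappa_{t,L})$, which is finite. By Lemma \ref{lem:entropy} and \eqref{eq:digits},
\[
H(\kappa_{t,L'}\times\kappa_\delta)=(t-c)+\delta=H(\kappa_{t+\delta,L'}).
\]
(If $t=\infty$, all three terms are infinite.) By Theorem \ref{thm:seward} the two second factors are isomorphic. Let $\alpha$ be the product of such an isomorphism with the identity map of the first factor.
\end{proof}

\begin{lem}\label{lem:persist}
Let $U\subseteq\cJ$ be open, and let $\gamma\in\cI\cap U$ satisfy $s(\gamma)=y_t$ and $r(\gamma)=y_u$, where $t,u\in(0,\infty]$. Then for all sufficiently small $\delta>0$ there is $\gamma'\in\cI\cap U$ with $s(\gamma')=y_{t+\delta}$ and $r(\gamma')=y_{u+\delta}$.
\end{lem}

\begin{proof}
The set $U$ contains a neighborhood of $\gamma$ defined by the measures of finitely many clopen sets. So there is an $N$ such that $U$ contains every $\gamma'\in\cJ$ which satisfies
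\begin{equation}\label{eq:same}
(\pi_N\times\pi_N)_*\gamma'=(\pi_N\times\pi_N)_*\gamma .
\end{equation}
Let $\delta$ be small enough that Lemma \ref{lem:absorb} applies, with this $N$, both to $t$ and to $u$. Call the resulting isomorphisms $\alpha_t$ and $\alpha_u$. Let $\varphi$ be the isomorphism with graph joining $\gamma$, and define
\[
\varphi'=\alpha_u\circ(\varphi\times\mathrm{id})\circ\alpha_t^{-1}.
\]
This is an isomorphism from $y_{t+\delta}$ to $y_{u+\delta}$. Its graph joining $\gamma'$ is the law of the pair
\[
\big(\alpha_t(\omega,\xi),\ \alpha_u(\varphi\omega,\xi)\big)
\]
when $(\omega,\xi)$ has law $y_t\times\kappa_\delta^G$. The image of this pair under $\pi_N\times\pi_N$ is almost surely $(\pi_N(\omega),\pi_N(\varphi\omega))$. Hence \eqref{eq:same} holds, and $\gamma'\in U$.
\end{proof}

\subsection{Sets which are open to the right}

We need one more fact, a well-known property of the Sorgenfrey topology.

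\begin{lem}\label{lem:right}
Let $W\subseteq(0,\infty)$, and suppose that for every $t\in W$ there is $\delta_t>0$ with $[t,t+\delta_t)\subseteq W$. Then $W$ is the union of an open set and a countable set.
\end{lem}

\begin{proof}
Let $W^\circ$ be the interior of $W$. For $t\in W\setminus W^\circ$ the interval $(t,t+\delta_t)$ lies in $W^\circ$, so it contains no point of $W\setminus W^\circ$. These intervals are therefore pairwise disjoint, and there can be only countably many of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Fix an open set $U\subseteq\cJ$ and $i\in\{0,1\}$, and let
\[
W=\{t\in(0,\infty):\ y_t\in s(\cG_i(Y)\cap U)\}.
\]
Suppose that $t\in W$. Then there is $\gamma\in\cI\cap U$ from $y_t$ to some $y_u$, with $u=t$ if $i=0$. By Lemma \ref{lem:persist}, for all small $\delta>0$ there is $\gamma'\in\cI\cap U$ from $y_{t+\delta}$ to $y_{u+\delta}$. If $u=t$, then $u+\delta=t+\delta$. So in either case $\gamma'\in\cG_i(Y)$, and $t+\delta\in W$.

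By Lemma \ref{lem:right}, $W$ is Borel. The set $s(\cG_i(Y)\cap U)$ consists of the measures $y_t$ with $t\in W$, and possibly the one further point $y_\infty$. Since $t\mapsto y_t$ is a Borel isomorphism onto the Borel set $Y$, this set is Borel. Thus $Y$ is regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} H. Becker and A. S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Series 232, Cambridge University Press, 1996.

\bibitem{Bow10} L. Bowen, Measure conjugacy invariants for actions of countable sofic groups, \emph{J. Amer. Math. Soc.} 23 (2010), 217--245.

\bibitem{Bow12} L. Bowen, Every countably infinite group is almost Ornstein, in \emph{Dynamical systems and group actions}, Contemp. Math. 567, 2012, 67--78.

\bibitem{Bow19} L. Bowen, Finitary random interlacements and the Gaboriau--Lyons problem, \emph{Geom. Funct. Anal.} 29 (2019), 659--689.

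\bibitem{Q} J. Buzzi, N. Chandgotia, M. Foreman, S. Gao, F. Garc\'ia-Ramos, A. Gorodetski, F. Le Ma\^itre, F. Rodr\'iguez-Hertz and M. Sabok, Open questions in descriptive set theory and dynamical systems, arXiv:2305.00248.

\bibitem{DTW} T. Downarowicz, J.-P. Thouvenot and B. Weiss, On a theorem of Dan Rudolph: Part II: Amenable groups, arXiv:2601.02939.

\bibitem{CS} Entropy for free group actions and rigidity of Connes--St{\o}rmer shifts, preprint, arXiv:2612.38105.

\bibitem{Far} R. H. Farrell, Representation of invariant measures, \emph{Illinois J. Math.} 6 (1962), 447--467.

\bibitem{Fel} J. Feldman, Borel structures and invariants for measurable transformations, \emph{Proc. Amer. Math. Soc.} 46 (1974), 383--394.

\bibitem{FRW} M. Foreman, D. J. Rudolph and B. Weiss, The conjugacy problem in ergodic theory, \emph{Ann. of Math.} 173 (2011), 1529--1586.

\bibitem{GL} E. Gardella and M. Lupini, The complexity of conjugacy, orbit equivalence, and von Neumann equivalence of actions of nonamenable groups, arXiv:1708.01327.

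\bibitem{Hoc} M. Hochman, Isomorphism and embedding of Borel systems on full sets, \emph{Acta Appl. Math.} 126 (2013), 187--201.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KecG} A. S. Kechris, \emph{Global aspects of ergodic group actions}, Mathematical Surveys and Monographs 160, Amer. Math. Soc., 2010.

\bibitem{KL} D. Kerr and H. Li, Bernoulli actions and infinite entropy, \emph{Groups Geom. Dyn.} 5 (2011), 663--672.

\bibitem{Orn} D. Ornstein, Bernoulli shifts with the same entropy are isomorphic, \emph{Adv. Math.} 4 (1970), 337--352.

\bibitem{OW} D. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, \emph{J. Analyse Math.} 48 (1987), 1--141.

\bibitem{Pop} S. Popa, Some computations of 1-cohomology groups and construction of non-orbit-equivalent actions, \emph{J. Inst. Math. Jussieu} 5 (2006), 309--332.

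\bibitem{Sew} B. Seward, Bernoulli shifts with bases of equal entropy are isomorphic, \emph{J. Mod. Dyn.} 18 (2022); arXiv:1805.08279.

\bibitem{Ste} A. M. Stepin, Bernoulli shifts on groups, \emph{Dokl. Akad. Nauk SSSR} 223 (1975), 300--302.

\bibitem{Var} V. S. Varadarajan, Groups of automorphisms of Borel spaces, \emph{Trans. Amer. Math. Soc.} 109 (1963), 191--220.

\end{thebibliography}

\end{document}
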